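# A short proof of the existence theorem for non-loose knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Etnyre, Min and Mukherjee determined which knots in a 3-manifold have non-loose Legendrian or transverse representatives. We give a short proof of their theorem, including its assertions about two contact structures. An induction modelled on the Euclidean algorithm replaces their classification of non-loose rational unknots. A compact symplectic filling and an explicit change of coordinates replace convex decomposition theory and the gluing theorems for tori.

## 1. Introduction

Throughout, $M$ is a closed, connected, oriented 3-manifold. Contact structures are cooriented, and positive unless stated otherwise. As in [CEMM], they are counted up to isotopy. A Legendrian or transverse knot is *non-loose* if the ambient contact structure is overtwisted and the complement of the knot is tight. A *rational unknot* is a knot that has a disc as a rational Seifert surface. This includes the unknot.

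**Theorem** ([CEMM, Theorem 1.1]). *Let $K$ be a knot in $M$. Write $M=M'\#M''$, where $K\subset M''$ and $M''\setminus K$ is irreducible. Consider the conditions:*

- (a) *$K$ does not meet an essential sphere transversely once;*
- (b) *$M'$ admits a tight contact structure;*
- (c) *$K$ is not a rational unknot.*

*Then:*

1. *$K$ has a non-loose Legendrian representative if and only if* (a) *and* (b) *hold. In that case, unless $K$ is the unknot, it has such representatives in at least two overtwisted contact structures on $M$.*
2. *$K$ has a non-loose transverse representative if and only if* (a), (b) *and* (c) *hold. In that case it has such representatives in at least two overtwisted contact structures on $M$.*

### Previous work

The only earlier proof I know is that of [CEMM]. It corrects and extends a result of Etnyre for null-homologous knots [Et, Theorem 1.8], and it has two halves.

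For rational unknots, it first classifies all non-loose Legendrian representatives in all lens spaces, extending work of Eliashberg–Fraser [EF] and Geiges–Onaran [GO]. This rests on the Giroux–Honda classification of tight contact structures on thickened tori, solid tori and lens spaces [Gi, Ho]. The spaces $L(p,1)$, $L(p,p-1)$ and the remaining $L(p,q)$ are treated separately. In the last family, the contact structures are distinguished by continued fraction computations of Euler classes.

For the other knots, it invokes Etnyre's argument. The construction, described in [CEMM, §3.2], starts with a universally tight structure of Honda–Kazez–Matić [HKM1]. It then adds Giroux torsion using the gluing results of [HKM2].

### What is new

The contribution is the proof, which simplifies both halves.

- One induction (Lemma 1) replaces the classification. It gives all the non-existence statements for knots with solid torus exterior. Run backwards, it supplies the knots needed for existence.
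- One construction gives the two contact structures for every nontrivial rational unknot. Their difference class is $\pm[K]$, so no case analysis is needed.
- For the other knots, tightness follows from one compact filling (Lemma 2) and one formula in the universal cover (Lemma 3). A count of circles modulo 2 distinguishes the two structures, whatever the homology class of $K$.

We quote no result about non-loose knots. The general theorems we use are listed in §2, and each already underlies the earlier proof. We do not recover the classification of rational unknots or the other theorems of [CEMM].

Several ideas are borrowed. Destabilizing a rational unknot along its disc appears in [BE]. Non-loose knots dual to contact $(+1)$-surgeries appear in [GO, CEMM]. The statements of Lemmas 2 and 3 follow from work of Colin [C2, C3]. The first two steps of our proof of Lemma 2 are close to [C3, §4], after which we close up the filling to make it compact. That torsion disappears on a half-space is due to Eliashberg; see [C3, §2.3]. The use of a half Lutz twist and a parity argument comes from [Et, CEMM].

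## 2. Tools

**(T1) Fillings.** Suppose $(W,\Omega)$ is a compact symplectic 4-manifold and $\xi$ is a positive contact structure on $\partial W$ with $\Omega|_\xi>0$. Then $\xi$ is tight [Gr, E1], and $W$ is called a *weak filling*. In particular, Stein fillable structures are tight. The standard $S^1\times S^2$ is Stein fillable, and contact $(-1)$-surgery preserves Stein fillability [E2].

**(T2) Connected sums.** A separating sphere with a tight neighbourhood exhibits a contact manifold as a contact connected sum. Such a sum is tight if and only if both summands are tight [C1]. The summands need not be closed.

**(T3) Knot exteriors.** Let $X$ be a compact, connected, oriented, irreducible 3-manifold whose boundary is a torus. Then $\pi_1X$ is residually finite [He]. Moreover, $X$ has a smooth cooriented foliation, transverse to $\partial X$ and without Reeb annuli on $\partial X$, in which every leaf meets a closed transversal.

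The second assertion is [Ga, Theorem 5.5], applied to a connected norm-minimizing surface with nonempty, coherently oriented boundary. Such a surface exists because $H_2(X,\partial X)\to H_1(\partial X)$ is nonzero. The exception to smoothness in Gabai's theorem concerns only torus components of the surface.

**(T4) Approximation.** A smooth cooriented foliation of a closed, connected, oriented 3-manifold other than $S^1\times S^2$ is a $C^0$-limit of positive contact structures, and also of negative ones [ET, Theorem 2.4.1].

**(T5) Standard neighbourhoods.** A solid torus with a given convex boundary having two longitudinal dividing curves carries a unique tight structure, up to isotopy relative to the boundary [Ka; Ho, §4.1]. It is a *standard neighbourhood* $N(L)$ of a Legendrian core $L$. Since $N(L)$ shrinks towards $L$ by a contact isotopy, its exterior is tight if and only if the complement of $L$ is tight.

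The dividing curves give the *contact longitude* $\gamma$. We orient the meridian $\mu$ in the usual way, so that stabilization changes $\gamma$ to $\gamma-\mu$. Contact $(\pm1)$-surgery replaces $N(L)$ by a standard neighbourhood with meridian $\mu\pm\gamma$, whose core is the *dual knot*. It changes neither the exterior nor $\gamma$, so the two surgeries are mutually inverse.

**(T6) Bypasses** [Ho, §§3.4, 4.1, 4.3]. In a tight manifold, a disc with Legendrian boundary of Thurston–Bennequin invariant at most $-2$ can be perturbed to contain a bypass along its boundary. A bypass attached to the outside of $N(L)$, along a ruling curve $p\gamma+q\mu$ with $0<p<q$, thickens $N(L)$ to a standard neighbourhood with contact longitude $\gamma+\mu$.

The latter is the usual destabilization. The added layer is one of the two basic slices, and each of these occurs between a knot and one of its stabilizations. So the ambient manifold need not be tight.

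We also use Legendrian approximation. Near a transverse knot with longitude $\ell$, the contact structure is $\ker(d\varphi+r^2d\theta)$. For large $n$, the torus $r^2=1/n$ is linearly foliated by curves of class $\ell-n\mu$. After a small perturbation, it bounds a standard neighbourhood that contains the transverse knot. Hence:

> $(*)$ If a transverse knot has tight complement, then for all large $n$ it is smoothly isotopic to a Legendrian knot with tight complement and contact longitude $\ell-n\mu$.

## 3. Reduction to two cases

Suppose $K$ is non-loose in $M$. The connected sum sphere lies in its tight complement. By (T2), $M'$ is tight and $K$ is non-loose in $M''$. Conversely, summing with a tight structure on $M'$ turns a non-loose knot in $M''$ into a non-loose knot in $M$.

So (b) is necessary. We assume it from now on and fix a tight structure on $M'$. Existence can then be decided in $M''$.

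Let $X$ be the exterior of $K$ in $M''$, with longitude $\ell$ and meridian $\mu$ on $T=\partial X$. Each pair of structures constructed below agrees on $X$. We sum both with $M'$ along the same ball in $X$, and distinguish the results on $M$.

Since $X$ is irreducible, either $T$ is incompressible or $X$ is a solid torus. In the second case, write the meridian of $X$ as
$$\lambda=p\ell+q\mu,\qquad p\ge0,\quad\text{with } q=1 \text{ if } p=0.$$
By van Kampen's theorem and Dehn's lemma, a simple curve on $T$ bounds a disc in $M'\#X$ if and only if it bounds one in $X$. Therefore:

- (a) fails exactly when $X$ is a solid torus and $p=0$;
- $K$ is a rational unknot exactly when $X$ is a solid torus and $p\ge1$;
- $K$ is the unknot exactly when $X$ is a solid torus and $p=1$.

The Theorem thus follows from two propositions.

**Proposition A.** *Suppose $X$ is a solid torus. Then $K$ has no non-loose transverse representative. It has a non-loose Legendrian representative if and only if $p\ge1$. If $p\ge2$, it has such representatives in two structures on $M$ that are not homotopic as plane fields.*

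**Proposition B.** *Suppose $T$ is incompressible. Then $M$ has two contact structures, not homotopic as plane fields, each containing non-loose transverse and Legendrian representatives of $K$.*

## 4. Solid torus exteriors

A Legendrian knot in a closed contact manifold has *type $(p,q)$* if its exterior is a solid torus with meridian $p\gamma+q\mu$. The type determines the manifold and the framed knot up to orientation-preserving diffeomorphism. We have
$$p\gamma+q\mu\;=\;p(\gamma-\mu)+(p+q)\mu\;=\;(p\mp q)\gamma+q(\mu\pm\gamma).$$
So a stabilization has type $(p,p+q)$, and the dual knot of contact $(\pm1)$-surgery has type $(p\mp q,q)$.

**Lemma 1.** *Let $p\ge0$ and $q\ge1$ be coprime.*

- (i) *Some Stein fillable contact manifold contains a Legendrian knot of type $(p,q)$.*
- (ii) *If a Legendrian knot $L$ of type $(p,q)$ has tight exterior, then the ambient contact manifold is Stein fillable, and hence tight.*

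*Proof.* We induct on $p+q$.

*Case $p=0$.* Then $q=1$. For (i), take any Legendrian representative $L_0$ of $S^1\times\{\mathrm{pt}\}$ in the standard $S^1\times S^2$.

For (ii), a contactomorphism $N(L)\to N(L_0)$ preserves meridians, so it extends to a diffeomorphism of the closed manifolds. Both exteriors are tight solid tori with two longitudinal dividing curves. By (T5), the diffeomorphism is isotopic to a contactomorphism.

*Case $p\ge q$.* For (i), perform contact $(-1)$-surgery on an example of type $(p-q,q)$.

For (ii), perform contact $(+1)$-surgery on $L$. The dual knot has type $(p-q,q)$ and the same tight exterior, so the new manifold is Stein fillable. Contact $(-1)$-surgery on the dual knot recovers the original manifold, which is Stein fillable by (T1).

*Case $0<p<q$.* For (i), stabilize an example of type $(p,q-p)$.

For (ii), choose a meridian disc of the exterior whose boundary is a ruling curve. This curve meets the dividing set $2q$ times, so its Thurston–Bennequin invariant is $-q\le-2$. By (T6), $N(L)$ thickens to a standard neighbourhood of a knot of type $(p,q-p)$. The new exterior lies in the old one and is therefore tight, so the induction hypothesis applies. ∎

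### Proof of Proposition A

*Non-existence.* If $p=0$, every Legendrian representative of $K$ in $M''$ has type $(0,1)$. By Lemma 1(ii), none is non-loose.

For any $p$, suppose a transverse representative has tight complement. By $(*)$ there are Legendrian knots of type $(p,q+np)$ with tight exterior for all large $n$. Since $q+np\ge1$ for large $n$, Lemma 1(ii) shows that the ambient structure is tight.

*Existence.* Let $p\ge1$. Choose the longitude $\ell$ so that $\lambda=p\ell-k\mu$ with $k\ge1$. Let $Y=X\cup N'$ be the Dehn filling along $\ell$. The solid torus $N'$ has meridian $\mu'=\ell$ and a longitude $\gamma'=-\mu$. The bases $(\gamma',\mu')$ and $(\ell,\mu)$ have the same orientation, and
$$\lambda=k\gamma'+p\mu'.$$
By Lemma 1(i) for type $(k,p)$, the manifold $Y$ has a tight structure $\zeta$ in which $N'$ is a standard neighbourhood of a Legendrian knot $L'$ with contact longitude $\gamma'$.

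Let $L_+,L_-\subset N'$ be the two stabilizations of $L'$. Contact $(+1)$-surgery on $L_\pm$ has meridian
$$\mu'+(\gamma'-\mu')=\gamma'=-\mu .$$
It therefore gives a contact structure $\xi_\pm$ on $M''$ in which the dual knot represents $K$. The exterior of the dual knot lies in $(Y,\zeta)$, so it is tight.

A Legendrian divide on $\partial N'$ has class $\gamma'$ and now bounds a disc. Its contact framing is the framing given by $\partial N'$, which is also the framing given by the disc. It is thus an unknot with Thurston–Bennequin invariant $0$. Hence $\xi_\pm$ is overtwisted, and the dual knot is non-loose.

*The two structures differ.* Let $N_\pm\subset N'$ be standard neighbourhoods of $L_\pm$. Choose a contactomorphism $N_+\to N_-$ preserving the coorientations and the orientations of the cores. It preserves the framing $\gamma'-\mu'$, so it extends to a diffeomorphism of $Y$ supported in $N'$. Using this identification, we may assume that $\xi_+$ and $\xi_-$ agree outside
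$$B=\overline{N'\setminus N_+}\cong T^2\times I.$$

Let $d\in H^2(B,\partial B)\cong H_1(B)$ be their primary difference class. Then $2d$ is the difference of their Euler classes relative to any common nonzero section along $\partial B$. The image of $d$ in $H_1(M)$ obstructs a homotopy on $M$; see [Ge, §§4.2–4.3].

On each of $N'$ and $N_\pm$, extend the tangent field of the Legendrian core to a nonzero section of $\zeta$. Choose the sections on $N_+$ and $N_-$ to correspond, and use these sections along $\partial B$.

On the annulus $\mu'\times I$, both relative Euler numbers vanish, because the sections extend over meridian discs. On a longitudinal annulus they are $+1$ and $-1$, because the two stabilizations change the rotation number by $+1$ and $-1$. Hence $2d=\pm2\mu'$. Since $H_1(B)$ is torsion-free,
$$d=\pm\mu'=\pm\ell.$$
The image of $d$ in $H_1(M)$ is $\pm[K]$, which generates the summand $H_1(M'')\cong\mathbb Z/p$. It is nonzero when $p\ge2$. ∎

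## 5. Incompressible boundary

Assume now that $T$ is incompressible. A *rotating collar* of $X$ is a collar $T\times[a,b]$, with $\partial X=T\times\{b\}$, on which the contact structure is
$$\ker(\cos z\,dy+\sin z\,dx).\tag{1}$$
Here $x,y$ are angular coordinates on $T$ and $z\in[a,b]$.

**Lemma 2.** *$X$ has a universally tight contact structure with a rotating collar.*

*Proof.* **Step 1: a dominating form.** Take a foliation $\mathcal F$ as in (T3). Its restriction to $T$ has no Reeb annuli, so it is a suspension. Hence there are positively oriented collar coordinates $(s,x,y)$, with $s\le0$, such that $\partial_s$ is tangent to $\mathcal F$ and $\partial_y$ is positively transverse to it.

There is a closed 2-form $\omega$ that is positive on $T\mathcal F$ and equals $ds\wedge dx$ near $\partial X$. To construct it, start with $f(s)\,ds\wedge dx$, where $f\ge0$ is a cutoff equal to $1$ near $s=0$. Every interior point lies on a closed transversal in the interior. On a thin tube $S^1\times D^2$ about such a transversal, the pullback of a bump area form on $D^2$ is closed, nonnegative on $T\mathcal F$, and positive near the transversal. Adding finitely many of these forms gives $\omega$. This is the standard construction of Sullivan's form [Su].

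Choose a 1-form $\sigma$ with $\sigma\wedge\omega>0$ and with $\sigma=dy$ near $\partial X$. Put $\omega_t=\omega+t\,d\sigma$. Fix $\varepsilon>0$ such that
$$\sigma\wedge\omega_t>0\quad\text{and}\quad\omega_t|_{T\mathcal F}>0\qquad\text{for }|t|\le\varepsilon.$$

**Step 2: contact structures with a linear end.** The double of $X$ contains an incompressible torus, so it is not $S^1\times S^2$. Apply (T4) to the doubled foliation and restrict to $X$. This gives a positive contact structure $\eta_+$ and a negative one $\eta_-$, with $\omega_t|_{\eta_\pm}>0$ for $|t|\le\varepsilon$.

Near $\partial X$ we have $\omega_t=ds\wedge dx$, so $\eta_\pm$ is transverse to the $y$-circles. For each sign separately, reparametrize these circles by parallel transport along $\eta_\pm$ in the $s$-direction, cutting off inside this region. This preserves $\omega_t$ and makes $\partial_s$ tangent to $\eta_\pm$ near $\partial X$. There we now have
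$$\eta_\pm=\ker(dy+A_\pm\,dx),\qquad \pm\,\partial_sA_\pm>0 .$$

Attach the end $\{s\ge0\}$ to $X$ to form $\widehat X$. Extend $\omega$ by $ds\wedge dx$ and $\sigma$ by $dy$. Extend $A_\pm$ so that $\pm\partial_sA_\pm>0$ everywhere on the end and $A_\pm=\pm s/\varepsilon$ for $s\ge s_0$, where $s_0$ is large.

Let $X_1=X\cup\{0\le s\le s_0+1\}$, which is diffeomorphic to $X$. Then $(X_1,\eta_+)$ has a rotating collar, with $z=\arctan(s/\varepsilon)$.

**Step 3: a compact filling.** On $[-\varepsilon,\varepsilon]\times\widehat X$, with first coordinate $t$, the form
$$\Omega=\omega+d(t\sigma)$$
is symplectic, since $\Omega^2=2\,dt\wedge\sigma\wedge\omega_t>0$. Put $\eta_+$ on the face $t=\varepsilon$. Put $\eta_-$, with reversed coorientation, on the face $t=-\varepsilon$. Both are positive contact structures for the boundary orientation, and $\Omega$ is positive on both.

For $s\ge s_0$ we have
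$$\Omega=d\beta,\qquad \beta=s\,dx+t\,dy,$$
and the contact structures on *both* faces are $\ker\beta$. The Liouville field of $\beta$ is the radial field $s\partial_s+t\partial_t$.

Cut off the half-strip $\{s\ge s_0+1,\ |t|\le\varepsilon\}$ along a convex arc that joins its two sides smoothly. The radial field points outwards along this arc. So $\ker\beta$ on the product of the arc with $T$ joins the two contact structures. The resulting compact domain $W$ is a weak filling. Its boundary contains $(X_1,\eta_+)$, and the inclusion $X_1\subset W$ is a homotopy equivalence.

**Step 4: covers.** Every finite cover of $X_1$ lies in the boundary of a finite cover of $W$, so it is tight by (T1). An overtwisted disc in the universal cover of $X_1$ would meet only finitely many of its translates. By residual finiteness it would embed in a finite cover, which is impossible. ∎

**Lemma 3.** *Extend the structure of Lemma 2 over $X_\infty=X\cup(T\times[b,\infty))$ by formula* (1). *The result is tight.*

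*Proof.* Since $\pi_1T$ injects, the preimage of $T\times[a,\infty)$ in the universal cover is a disjoint union of half-spaces $\mathbb R^2\times[a,\infty)$. On each one, use the coordinates $(u,v,z)$, where
$$u=y\cos z+x\sin z,\qquad v=x\cos z-y\sin z .$$
The form in (1) becomes $du-v\,dz$. Choose a diffeomorphism $h\colon[a,\infty)\to[a,b)$ that is the identity near $a$. The map
$$(u,v,z)\longmapsto\bigl(u,\;v/h'(z),\;h(z)\bigr)$$
preserves $du-v\,dz$ and is the identity near $z=a$. Apply it on every half-space, and use the identity elsewhere. This is a contact embedding of the universal cover of $X_\infty$ into the universal cover of $X$, which is tight. ∎

### Proof of Proposition B

*Coordinates.* Fix a trivialization of $T^*M$. Give a tubular neighbourhood $N=S^1\times D^2$ of $K$ positively oriented coordinates $(\varphi,w_1,w_2)$, and write $w_1+iw_2=re^{i\theta}$. Changing the longitude by one meridian changes the coordinate coframe by the generator of $\pi_1SO(3)=\mathbb Z/2$. So, for a suitable longitude, we may assume that the trivialization equals $(d\varphi,dw_1,dw_2)$ on $N$.

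After an isotopy of the gluing map, $(\varphi,\theta)$ depend linearly on $(x,y)$. The contact structure on the end of $X_\infty$ then takes the form
$$\ker(\cos\psi\,d\varphi+\sin\psi\,d\theta).\tag{2}$$
Here $\psi$ is a reparametrization of $z$. Because the structure is positive, $\psi$ decreases to $-\infty$ as $z\to\infty$. Adding a multiple of $2\pi$ to $\psi$, we may assume that $\psi=R^2>\pi$ on $\partial X$. We take $N=\{r\le R\}$.

*Construction.* Choose a smooth nonincreasing function $g$ with $g(r)=\pi-r^2$ near $0$ and $g(r)=0$ for $r\ge1$. Extend the structure on $X$ over $N$ by formula (2) in two ways:
$$\xi:\ \ \psi=r^2,\qquad\qquad \xi':\ \ \psi=r^2-g(r).$$
Both are smooth contact structures transverse to $K$. The second is a half Lutz twist of the first.

In each case the coordinate $\psi$ gives a contact embedding of $M''\setminus K$ into $X_\infty$. So the complement of $K$ is tight by Lemma 3. In each case $\{\varphi=0,\ r^2\le\pi\}$ is an overtwisted disc. Thus $K$ is a non-loose transverse knot in both structures. By $(*)$, it also has non-loose Legendrian representatives in both.

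*The two structures differ.* We use Pontryagin's construction on $M$. A cooriented plane field $\ker\alpha$ has a Gauss map $\alpha/|\alpha|\colon M\to S^2$. The preimage of a regular value is a link with trivialized normal bundle. Together with the trivialization of $M$, this makes it a stably framed 1-manifold. Its class
$$\kappa\in\Omega_1^{\mathrm{fr}}\cong\mathbb Z/2$$
is a homotopy invariant of the plane field. A circle with a rotation-invariant framing represents the nonzero element.

The Gauss maps of $\xi$ and $\xi'$ agree outside the tube $\{r\le1\}$, and inside it they are independent of $\varphi$. On this tube, the Gauss map of $\xi$ misses the direction $dw_2$, because $\cos r^2>0$. The Gauss map of $\xi'$ takes that value, regularly, on exactly one circle:
$$\{\psi=-\pi/2,\ \theta=\pi\}.$$
So for a common regular value close to $dw_2$, the two preimages differ by one circle with a rotation-invariant framing. Hence $\kappa(\xi')=\kappa(\xi)+1$, and $\xi$ and $\xi'$ are not homotopic on $M$. ∎

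This completes the proof of the Theorem.

**Remark.** Reversing a coorientation composes the Gauss map with the antipodal map, which does not change $\kappa$. So the two structures of Proposition B remain distinct if either coorientation is reversed. In particular, any prescribed orientation of $K$ can be made positively transverse in both.
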